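\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\obs{\mathcal{C}_\Sigma}
\newcommand\tu{\tilde{u}}
\newcommand\tk{\tilde{\kappa}}

\title[Local uniqueness of the nonlinearity coefficient]
{A short proof of local uniqueness of the nonlinearity coefficient in the JMGT equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35R30}
\keywords{JMGT equation, coefficient identification, single measurement}

\begin{document}

\begin{abstract}
We give a short proof of Kaltenbacher's theorem that one time trace of the pressure
locally determines the nonlinearity coefficient in the switched JMGT equation.
One contraction argument and one estimate at the poles of the damped wave operator
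replace energy decay, differentiability of the forward operator, and the Inverse
Function Theorem. We also show that the growth condition in that theorem can hold for
only finitely many modes, and that the same proof gives uniqueness in an infinite
dimensional ball under a condition which explicit excitations satisfy.
\end{abstract}

\maketitle

\section{Introduction}
Tissues differ in how strongly they distort an ultrasound wave of finite amplitude, and
nonlinearity parameter tomography seeks to turn this difference into an image.
A model for the pressure $u$ is the weakly damped Jordan-Moore-Gibson-Thompson (JMGT)
equation
\begin{equation}\label{JMGT}
u^\tau_{tt}+b\,u^\tau_t-c_0^2\Delta u^\tau=\kappa\,(u^2)_{tt}+r,
\qquad u^\tau:=\tau u_t+u,
\end{equation}
with relaxation time $\tau$, attenuation $b$, sound speed $c_0(x)$ and excitation $r$.
The quantity to be imaged is $\kappa(x)$.

Uniqueness from a full boundary map is proved in \cite{AUZ} for the Westervelt equation
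and in \cite{QXYZ} for the JMGT equation. For a single measurement, Kaltenbacher and
Rundell \cite{KR1,KR2} proved linearized uniqueness in the Westervelt case.
Kaltenbacher \cite[Theorem 3.1]{K} then obtained local uniqueness for the nonlinear
problem, in a version of \eqref{JMGT} whose nonlinearity is switched off at small
amplitudes. The later papers \cite{K2,K3} treat the time periodic problem. We know of no
other proof of the theorem in \cite{K}.

The argument in \cite{K} passes through energy estimates with variable coefficients,
local well-posedness, exponential decay, continuous Fr\'echet differentiability into a
space of residues, and the Inverse Function Theorem. Our purpose is to show that these
steps can be omitted. The difference of two states solves a linear equation whose source
has compact support in time. If the observations agree, each spectral component of this
source has vanishing Laplace transform at its own poles. This bounds $\kappa-\tk$ by a
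small multiple of itself.

Several ingredients come from earlier work. The separable reference state and the
separation of eigenspaces by poles are those of \cite{KR2,K}. The substitution $u^\tau$
is standard, and the survey \cite{K4} also treats the whole nonlinearity as a source.
Closest to our argument is the periodic one in \cite{K2}, which perturbs a linear
estimate at the reference state and uses the integration by parts in
Lemma~\ref{lem:poles}(b). Observations made after a source has stopped are studied for
linear equations in \cite{CLY}.

\subsection{The inverse problem}\label{sec:inverse}
Let $\Omega\subset\mathbb{R}^d$, $d\le3$, be a bounded $C^{1,1}$ domain, let $\tau,b>0$
be constants, and let $c_0,1/c_0\in L^\infty(\Omega)$. We equip $A=-c_0^2\Delta$ with
the boundary condition $\gamma_0u+\gamma_1\partial_\nu u=0$, where
$\gamma_0,\gamma_1\ge0$ are bounded and $\inf(\gamma_0+\gamma_1)>0$. Then $A$ is
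selfadjoint and nonnegative in $H=L^2(\Omega;c_0^{-2}dx)$ and has compact resolvent.
Its distinct eigenvalues are denoted by $\lambda_m$, its eigenprojections by $P_m$, and
the roots of $z^2+bz+\lambda_m$ by $p_m^\pm$. (In \cite{K}, $A$ is written
$c^2\mathcal{A}_c$.)

Let $\chi:[0,\infty)\to[0,1]$ be a smooth cutoff, equal to $0$ on $[0,\underline m]$ and
to $1$ on $[\overline m,\infty)$, where $\underline m>0$. The switched equation reads
\begin{equation}\label{PDE}
\begin{aligned}
&Lu:=u^\tau_{tt}+b\,u^\tau_t+Au^\tau=\kappa N(u)+r,\qquad t>0,\\
&N(u)=\sigma\,(u^2)_{tt}+\theta\,\sigma_t\,(u^2)_t,\qquad
\sigma(t)=\chi\bigl(|u^\tau(t)|_{L^2(\Omega)}^2\bigr),
\end{aligned}
\end{equation}
with $\theta\in\{0,1\}$. We allow both values because the equation in \cite{K} has
$\theta=1$, while the linearization displayed there is the one for $\theta=0$.
Of the smoothness of $\chi$ we use only $\chi\in W^{2+\theta,\infty}$; see also
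Remark~\ref{rem:cutoff}.

The excitation is $r=Lu^0$, and $u,u_t,u_{tt}$ take the same initial values as the
reference state
\begin{equation}\label{ref}
u^0=\phi(x)\psi(t),\qquad \phi\in D(A),\quad \psi\in W^{3,\infty}(0,\infty),\quad
\lim_{t\to\infty}\psi^\tau(t)=0.
\end{equation}
These conditions on $\psi$ follow from the assumptions of \cite{K}, which include
$A\phi\ne0$ and $r\in(L^2\cap L^\infty)(0,\infty;H)$. Indeed, pick $m$ with
$\lambda_mP_m\phi\neq0$. Then $y=\psi^\tau$ solves the exponentially stable equation
$(y''+by'+\lambda_my)P_m\phi=P_mr$, so $y\in(H^2\cap W^{2,\infty})(0,\infty)$, which
gives \eqref{ref}. We have
\begin{equation}\label{f}
N(u^0)=f(t)\phi^2(x),\qquad f=\sigma^0(\psi^2)''+\theta\,(\sigma^0)'(\psi^2)',
\end{equation}
where the switch $\sigma^0$ of $u^0$, and hence $f$, has compact support.

The task is to determine $\kappa$ from $\obs u(t)$, $t>0$, where $\obs$ is a bounded
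linear map from $D(A)$ to a Banach space, such as the trace on a surface $\Sigma$.
As in \cite{K}, we assume throughout that
\begin{equation}\label{inj}
\obs\text{ is injective on each eigenspace of }A.
\end{equation}
Section~\ref{sec:forward} solves the forward problem. Section~\ref{sec:uniqueness}
contains
\begin{itemize}
\item the local uniqueness results \cite[Theorem 3.1, Corollary 3]{K}, under weaker
hypotheses (Section~\ref{sec:local});
\item a proof that the growth condition of \cite[Theorem 3.1]{K} cannot hold for all
modes, and a version of the theorem without this defect (Section~\ref{sec:growth}).
\end{itemize}
The proof of the first item makes no use of the second. We do not revisit the
linearized results of \cite{K} on pairs of coefficients.

\subsection*{Notation}
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $H$ and $L^\infty(\Omega)$,
and give $\dot H^s=D(A^{s/2})$ the norm
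$\|v\|_s^2=\sum_m(1+\lambda_m)^s\|P_mv\|^2$. We use the Sobolev embedding
\begin{equation}\label{sob}
\|v\|_\infty\le C\|v\|_s\qquad (s>d/2).
\end{equation}
For rough coefficients it follows by inserting the heat semigroup bound
$\|e^{-tA}\|_{H\to L^\infty}\le C(1+t^{-d/4})$, a consequence of Nash's inequality
\cite[Section 2.4]{D}, into
$\Gamma(s/2)(1+A)^{-s/2}=\int_0^\infty t^{s/2-1}e^{-t}e^{-tA}\,dt$.

Bochner spaces are taken over $(0,\infty)$. The Laplace transform
$\widehat v(z)=\int_0^\infty e^{-zt}v(t)\,dt$ is defined where the integral converges
absolutely, and spaces are complexified as needed. Constants $C$ may depend on the data
fixed above, but not on $\kappa$, $\tk$ or the radius $\rho$.

\section{The forward problem}\label{sec:forward}
We put sources in $W=W^{1,1}(H)$ and states in
$U=W^{1,\infty}(\dot H^2)\cap W^{3,\infty}(H)$. The norm of $U$ is the essential
supremum of
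\[
[u](t)=\|u(t)\|_2+\|u_t(t)\|_2+\|u_{tt}(t)\|+\|u_{ttt}(t)\|.
\]
Note that $\|F(0)\|\le\|F\|_W$.

\subsection{Estimates for the linear and the nonlinear part}
\begin{lemma}\label{lem:lin}
For $F\in W^{1,1}_{\rm loc}([0,\infty);H)$, the equation $Lv=F$ with zero initial data
has a unique solution $v=KF$, and
\begin{equation}\label{lin}
[v](t)\le C\Bigl(\|F(0)\|+\int_0^t\bigl(\|F\|+\|F_t\|\bigr)\Bigr)
\end{equation}
with $C$ independent of $t$. In particular, $K:W\to U$ is bounded.
\end{lemma}
\begin{proof}
Let $k_m''+bk_m'+\lambda_mk_m=0$, $k_m(0)=0$, $k_m'(0)=1$. The functions
$(k_m')^2+\lambda_mk_m^2$ and $(k_m'+bk_m)^2+\lambda_mk_m^2$ start at $1$ and have
derivatives $-2b(k_m')^2$ and $-2b\lambda_mk_m^2$. Hence $|k_m'|\le1$ and
$|k_m|\le2/b$. With $k=\sum_mk_mP_m$, solving in each eigenspace gives
\[
v^\tau=k*F,\qquad v^\tau_t=k'*F,\qquad v^\tau_{tt}=k'F(0)+k'*F_t .
\]
These three functions, and therefore $Av^\tau=F-v^\tau_{tt}-bv^\tau_t$, are bounded in
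$H$ by the right side of \eqref{lin}. To pass to $v$, use
$v=\tau^{-1}e^{-\cdot/\tau}*v^\tau$, then $\tau v_t=v^\tau-v$ and its first two time
derivatives.
\end{proof}

\begin{lemma}\label{lem:N}
If $[u],[\tu]\le M$ on a time interval, then almost everywhere on that interval
\[
\|N(u)-N(\tu)\|+\|(N(u)-N(\tu))_t\|\le C(M)\,[u-\tu].
\]
\end{lemma}
\begin{proof}
By the product and chain rules, $N(u)$ and $N(u)_t$ are linear combinations of terms
$a\,\partial_t^iu\,\partial_t^ju$ with $i\le1$ and $j\le3$. The scalar $a$ is
$\chi^{(l)}(|u^\tau|_{L^2(\Omega)}^2)$, $l\le1+\theta$, times at most two $L^2$ inner
products of $u,\dots,u_{ttt}$. Each of the three factors is bounded and Lipschitz with
respect to $[\,\cdot\,]$: the first in $\mathbb{R}$, the second in $L^\infty(\Omega)$ by
\eqref{sob}, and the third in $H$.
\end{proof}

\subsection{Well-definedness and Lipschitz continuity of the parameter-to-state map}
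\begin{proposition}\label{prop:S}
There are $\rho_0,T>0$ such that for $\|\kappa\|_\infty\le\rho_0$, problem \eqref{PDE}
has a unique solution $u=S(\kappa)\in U$, and $N(u)=0$ for $t\ge T$. Moreover
$S(0)=u^0$, and any two such solutions $u=S(\kappa)$, $\tu=S(\tk)$ satisfy
\begin{equation}\label{lip}
\|u-\tu\|_U+\|N(u)-N(\tu)\|_W\le C\|\kappa-\tk\|_\infty .
\end{equation}
\end{proposition}
\begin{proof}
Choose $T$ with $|\phi\psi^\tau(t)|_{L^2(\Omega)}^2\le\underline m/2$ for $t\ge T$.
For every $u$ in a small closed ball $B\subset U$ around $u^0$, the switch then vanishes
on $[T,\infty)$. By Lemma~\ref{lem:N}, $N:B\to W$ is therefore bounded and Lipschitz.
By Lemma~\ref{lem:lin}, for small $\rho_0$ the map
\[
u\mapsto u^0+K(\kappa N(u))
\]
sends $B$ into itself and has Lipschitz constant at most $\frac12$. Its fixed point
solves \eqref{PDE}. Subtracting two fixed point equations gives
$\|u-\tu\|_U\le C\|\kappa-\tk\|_\infty+\frac12\|u-\tu\|_U$, and \eqref{lip} follows.

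If $v$ is any other solution for the same $\kappa$ with $[v]$ locally bounded, then
$N(v)(0)=N(u)(0)$, since the initial data agree. The two lemmas give
$[u-v](t)\le C(v)\int_0^t[u-v]$ on each bounded interval, so $v=u$ by Gronwall's
inequality.
\end{proof}

By uniqueness and \eqref{lip}, $S$ agrees near $\kappa=0$ with the parameter-to-state
map of \cite{K} and with its extension by continuity.

\section{Uniqueness}\label{sec:uniqueness}
We first determine what the observations reveal about a source of finite duration, and
then apply this to the difference of two states.

\subsection{The Laplace transform of a source at the poles}
\begin{lemma}\label{lem:poles}
Let $F\in W$ vanish for $t\ge T$, and choose $p_m\in\{p_m^+,p_m^-\}$ for each $m$.
\begin{itemize}
\item[(a)] If $\obs KF(t)=0$ for all large $t$, then $P_m\widehat F(p_m)=0$ for all $m$.
\item[(b)] In any case, $\sum_m(1+\lambda_m)\|P_m\widehat F(p_m)\|^2\le C\|F\|_W^2$.
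\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $w=(KF)^\tau\in L^\infty(\dot H^2)$. Both $F$ and $\obs w$ have compact support,
so their transforms are entire. For $\Re z>0$ the equation for $w$ gives
\[
\widehat{\obs w}(z)=\obs\,(z^2+bz+A)^{-1}\widehat F(z).
\]
By analytic continuation this holds outside the discrete set of all roots $p_j^\pm$.
Multiply by $z^2+bz+\lambda_m$ and let $z\to p_m$. Since $\lambda_m$ is an isolated
eigenvalue, $(z^2+bz+\lambda_m)(z^2+bz+A)^{-1}\to P_m$ in $\mathcal{L}(H,\dot H^2)$.
Hence $\obs P_m\widehat F(p_m)=0$, and \eqref{inj} applies.

(b) As $\Re p_m\ge-b$, the operator $\sum_me^{-p_mt}P_m$ has norm at most $e^{bT}$ on
$H$ for $0\le t\le T$. Apply it to $G(t)$, where $G=F$ or $G=F_t$, and integrate. This
gives
\[
\sum_m\|P_m\widehat G(p_m)\|^2\le e^{2bT}\|G\|_{L^1(H)}^2 .
\]
The claim follows from $p_m\widehat F(p_m)=F(0)+\widehat{F_t}(p_m)$ and
$1+\lambda_m=1-p_m^2-bp_m\le C(1+|p_m|^2)$.
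\end{proof}

\subsection{Local uniqueness of $\kappa$}\label{sec:local}
With $f$ from \eqref{f}, let $p_m$ from now on be a root $p_m^\pm$ at which
$|\widehat f|$ is largest.

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:inverse}, let $1/\phi\in L^\infty(\Omega)$, $s>d/2$
and $J\subseteq\mathbb{N}$. Suppose that for some $c_f>0$
\begin{equation}\label{growth}
|\widehat f(p_m)|^2\ge c_f(1+\lambda_m)^{s-1}\qquad\text{for all }m\in J.
\end{equation}
Then there is $\rho>0$ with the following property. If
$\|\kappa\|_\infty,\|\tk\|_\infty\le\rho$, if $P_m((\kappa-\tk)\phi^2)=0$ for
$m\notin J$, and if $\obs S(\kappa)(t)=\obs S(\tk)(t)$ for all large $t$, then
$\kappa=\tk$.
\end{theorem}
\begin{proof}
Let $\rho\le\rho_0$, $q=\kappa-\tk$, $u=S(\kappa)$ and $\tu=S(\tk)$. Then $u-\tu=KF$,
where
\[
\begin{aligned}
F&=\kappa N(u)-\tk N(\tu)=f\,q\phi^2+R,\\
R&=q\,\bigl(N(u)-N(u^0)\bigr)+\tk\,\bigl(N(u)-N(\tu)\bigr).
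\end{aligned}
\]
By Proposition~\ref{prop:S}, $F$ and $R$ vanish for $t\ge T$, and
$\|R\|_W\le C\rho\|q\|_\infty$. Lemma~\ref{lem:poles}(a), applied to $F$, gives
\begin{equation}\label{key}
\widehat f(p_m)\,P_m(q\phi^2)=-P_m\widehat R(p_m).
\end{equation}
Now use \eqref{sob}, then \eqref{growth} with \eqref{key}, and finally
Lemma~\ref{lem:poles}(b) for $R$:
\begin{equation}\label{absorb}
\|q\|_\infty^2\le C\|q\phi^2\|_s^2
\le C\sum_{m\in J}(1+\lambda_m)\|P_m\widehat R(p_m)\|^2
\le C\rho^2\|q\|_\infty^2 .
\end{equation}
For small $\rho$ this forces $q=0$.
\end{proof}

The hypotheses in \cite{K} are expressed through the determinants
\[
\nu_m=\widehat{\psi^\tau}(p_m^-)\widehat f(p_m^+)
-\widehat{\psi^\tau}(p_m^+)\widehat f(p_m^-)
\]
and the space $\mathbb{X}=\{\kappa\in L^\infty(\Omega):\kappa\phi^2\in\dot H^s\}$ with
norm $\|\kappa\phi^2\|_s$. Let $\mathbb{X}_M$ be the subspace on which
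$P_m(\kappa\phi^2)=0$ for $m>M$.

\begin{corollary}[{\cite[Theorem 3.1 and Corollary 3]{K}}]\label{cor:K}
In the setting of Section~\ref{sec:inverse}, let $s>d/2$, $1/\phi\in\dot H^s$ and
$\nu_m\ne0$ for all $m$.
\begin{itemize}
\item[(i)] If $|\nu_m|^2\ge c_\nu\lambda_m^{s-1}$ for some $c_\nu>0$ and all
$\lambda_m>0$, then $\kappa\mapsto\obs S(\kappa)$ is injective on a ball around $0$ in
$\mathbb{X}$.
\item[(ii)] Without this growth condition, the map is injective on a ball around $0$ in
each $\mathbb{X}_M$.
\end{itemize}
\end{corollary}
\begin{proof}
By \eqref{sob}, $1/\phi$ is bounded and $\mathbb{X}\hookrightarrow L^\infty(\Omega)$.
All but finitely many $p_m^\pm$ have real part $-b/2$. Existence of the transforms in
$\nu_m$ thus implies $e^{bt/2}\psi^\tau\in L^1(0,\infty)$, so the numbers
$\widehat{\psi^\tau}(p_m^\pm)$ are bounded and $0<|\nu_m|\le C|\widehat f(p_m)|$.
Hence \eqref{growth} holds with $J=\mathbb{N}$ in case (i) and with $J=\{1,\dots,M\}$ in
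case (ii).
\end{proof}

We have not needed large damping, a small excitation, smallness of $\nabla c_0$, or the
condition on $1/\Delta\phi$ imposed in \cite{K}.

\begin{remark}\label{rem:cutoff}
For $\theta=1$, the third derivative of $\chi$ can be traded for the embeddings used in
\cite{K}, namely $\dot H^2\hookrightarrow H^2(\Omega)$ and
$\mathbb{X}\hookrightarrow X:=L^\infty(\Omega)\cap W^{1,3}(\Omega)$. Since
$H^1\subset L^6$, multiplication by elements of $X\supset H^2(\Omega)$ is bounded on the
form domain $\dot H^1$. Take $W=L^1(\dot H^1)$ and
$[u]=\|u\|_2+\|u_t\|_2+\|u_{tt}\|_1$, and measure coefficients in $X$. The three lemmas
then hold with sources measured in $\dot H^1$ and with $F(0)$, $F_t$, $N(u)_t$ deleted.
In Lemma~\ref{lem:lin} one uses $\lambda_mk_m^2\le1$. In Lemma~\ref{lem:N} only $j\le2$
and $l\le1$ occur. In Lemma~\ref{lem:poles}(b) one takes $G=(1+A)^{1/2}F$.
Thus $\chi\in W^{2,\infty}$ suffices for Corollary~\ref{cor:K}, with \eqref{absorb}
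becoming $\|q\|_X\le C\|q\phi^2\|_s\le C\rho\|q\|_X$.
\end{remark}

\subsection{The growth condition and an attainable substitute}\label{sec:growth}
Kaltenbacher cautions after \cite[Theorem 3.1]{K} that the growth of $\nu_m$ may be
difficult to achieve. In fact it cannot be achieved.

\begin{proposition}\label{prop:growth}
Assume \eqref{ref} and $\chi\in W^{2,\infty}$. For either value of $\theta$,
\begin{equation}\label{limit}
(1+\lambda_m)|\widehat f(p_m)|^2\to f(0)^2\qquad(m\to\infty).
\end{equation}
Consequently \eqref{growth}, and the inequality in Corollary~\ref{cor:K}(i), hold for at
most finitely many $m$.
\end{proposition}
\begin{proof}
The function $f$ is Lipschitz on $[0,\infty)$ and has compact support. For large $m$ we
have $\Re p_m=-b/2$ and $|p_m|^2=\lambda_m$. By the Riemann-Lebesgue lemma,
$p_m\widehat f(p_m)=f(0)+\widehat{f'}(p_m)\to f(0)$. The last assertion follows from
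$s>0$ and $|\nu_m|\le C|\widehat f(p_m)|$.
\end{proof}

So the hypotheses of \cite[Theorem 3.1]{K} are never met. This also settles, for a
trivial reason, the two readings of that theorem not treated directly above. One pairs
the equation for $\theta=1$ with the function $f$ for $\theta=0$. The other has
$\theta=1$ and a nonsmooth cutoff in $W^{2,\infty}$, without the embeddings of
Remark~\ref{rem:cutoff}.

The nonvacuous cases of Theorem~\ref{thm:main} are those with finite $J$. Its proof,
however, also recovers infinitely many modes if we drop the requirement of \cite{K} that
the initial data vanish. We can then impose $f(0)\neq0$, a condition familiar from linear
inverse source problems \cite{Y}. We take Neumann boundary conditions. In that case
$\dot H^2=\{v\in H^2(\Omega):\partial_\nu v=0\}$ with equivalent norms
\cite[Section 2.4.2]{G}, and since $d\le3$,
\begin{equation}\label{algebra}
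\|vw\|_2\le C\|v\|_2\|w\|_2 .
\end{equation}

\begin{theorem}\label{thm:infinite}
In the setting of Section~\ref{sec:inverse} with Neumann boundary conditions, let
$1/\phi\in\dot H^2$, $f(0)\ne0$, and $\widehat f(p_m)\ne0$ for all $m$. Then
$\kappa\mapsto\obs S(\kappa)$ is injective on a ball around $0$ in $\dot H^2$.
\end{theorem}
\begin{proof}
Replace both $\|\cdot\|$ and $\|\cdot\|_\infty$ by $\|\cdot\|_2$, so that
$W=W^{1,1}(\dot H^2)$ and $U=W^{3,\infty}(\dot H^2)$. Lemmas~\ref{lem:lin} and
\ref{lem:poles}(b) hold in these norms, as we see by applying them to $(1+A)F$.
Lemma~\ref{lem:N} and Proposition~\ref{prop:S} hold with all products estimated by
\eqref{algebra}. For $\|\kappa\|_2,\|\tk\|_2\le\rho$ with equal observations, we
therefore obtain \eqref{key} with $\|R\|_W\le C\rho\|q\|_2$. By \eqref{limit} and the
hypotheses, $\inf_m(1+\lambda_m)|\widehat f(p_m)|^2>0$. Hence
\[
\|q\|_2^2\le C\|q\phi^2\|_2^2\le C\sum_m(1+\lambda_m)\|P_m\widehat R(p_m)\|_2^2
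\le C\rho^2\|q\|_2^2,
\]
and $q=0$ for small $\rho$.
\end{proof}

Such excitations exist. Fix $a$ with $a^2|\Omega|>\overline m$, and for
$0<\beta<1/\tau$ take $\phi=1$ and $\psi(t)=a(1-\tau\beta)^{-1}e^{-\beta t}$. Then
$\psi^\tau=ae^{-\beta t}$, and $f(t)$ is a positive multiple of $g(\beta t)$, where
\[
g(t)=\bigl(4\eta(t)-2\theta\eta'(t)\bigr)e^{-2t},\qquad
\eta(t)=\chi\bigl(a^2|\Omega|e^{-2t}\bigr).
\]
The function $g$ has compact support and $g(0)=4$. Thus $f(0)\ne0$, and the entire
function $\widehat g$ has at most countably many zeros. For each $m$, one of the roots
$p=p_m^\pm$ is nonzero, and $\widehat f(p)$ is a positive multiple of
$\widehat g(p/\beta)$. So the conditions on $\phi$ and $f$ in
Theorem~\ref{thm:infinite} hold for all but countably many $\beta\in(0,1/\tau)$.

\end{document}
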